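\documentclass{amsproc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Teich}{\mathcal{T}}
\newcommand{\Rep}{\mathcal{R}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\hol}{\mathrm{hol}}
\newcommand{\dS}{\dot{S}}
\newcommand{\vt}{\vartheta}
\newcommand{\pa}{\partial}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\pair}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Mondello's formulas for hyperbolic cone surfaces]
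{A short proof of Mondello's formulas for the Poisson structure
of hyperbolic cone surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 53D30, 30F60; Secondary 32G15}
\keywords{Cone surface, Goldman bracket, Weil--Petersson form, flat bundle}

\begin{abstract}
Mondello proved that the Goldman and Weil--Petersson Poisson structures
on the space of hyperbolic cone surfaces are proportional when the angles
are less than $2\pi$, and he computed the former in the edge lengths of a
geodesic triangulation, for all angles outside $2\pi\Z$.
We obtain both theorems from a single first variation formula
and an integration by parts.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a closed connected oriented surface with marked points
$x=(x_1,\dots,x_n)$, $n\geq 1$, and put $\dS=S\setminus x$.
Call $\Lambda$ the set of $\vt\in(\R_{>0}\setminus 2\pi\Z)^n$ with
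$\sum_h\vt_h<-2\pi\chi(\dS)$, and call $\Y(\vt)$ the space of isotopy classes
of hyperbolic metrics with a cone point of angle $\vt_h$ at each $x_h$.
By a theorem of McOwen \cite{McO} and Troyanov \cite{Tro}, taking the
conformal class is a bijection $F$ from $\Y(\vt)$ to the Teichm\"uller space
$\Teich(S,x)$.

A metric $g=\lambda|dz|^2$ in $\Y(\vt)$ therefore gives a Weil--Petersson
pairing on the cotangent space of $\Teich(S,x)$, that is, on holomorphic
quadratic differentials with at most simple poles at $x$:
\begin{equation}\label{eq:WP}
\eta_{WP,\vt}(\varphi,\psi)
=\frac12\,\im\int_S\frac{\varphi\ol{\psi}}{\lambda}\,d^2z,
\qquad d^2z=\tfrac{i}{2}\,dz\wedge d\bar z .
\end{equation}
A second pairing is topological. The holonomy locally identifies
$\Y=\bigcup_{\vt\in\Lambda}\Y(\vt)$ with the space of representations of
$\pi_1(\dS)$ in $\PSL_2(\R)$ (see Section~\ref{sec:holonomy}), and this
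carries Goldman's Poisson structure $\eta$, built from Poincar\'e duality and
the trace form (see Section~\ref{sec:pairing}).

Our purpose is to give a simpler proof of the two main results of Mondello's
paper \cite{Mon}. The first one \cite[Theorem 5.2]{Mon} extends Goldman's
theorem for closed surfaces \cite{Gol84}.

\begin{theorem}[Mondello]\label{thm:A}
For $\vt\in\Lambda\cap(0,2\pi)^n$, the dual symplectic forms
$\eta_{WP,\vt}$ and $\eta|_\vt$ on $\Y(\vt)\cong\Teich(S,x)$ satisfy
\[
\eta_{WP,\vt}=-\frac18\,\eta\big|_\vt .
\]
\end{theorem}

The proof, in Section~\ref{sec:quadratic}, gives the same identity for every
$\vt\in\Lambda$ on the pairs $(\varphi,\psi)$ for which \eqref{eq:WP}
converges absolutely. Signs and constants are matched with those of
\cite{Mon} in the appendix.

The second result \cite[Theorem 9.1]{Mon} needs no upper bound on the angles.
A triangulation with vertex set $x$ is \emph{adapted} to $g$ if its edges can
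be realized by geodesic arcs that meet $x$ only at their endpoints. Every edge
has two \emph{ends}, possibly at the same vertex. For distinct ends $e,e'$ at
$x_h$, let $d(e,e')\in(0,\vt_h)$ be the clockwise angle from $e$ to $e'$.

\begin{theorem}[Mondello]\label{thm:B}
Fix a triangulation adapted to $g\in\Y$. Its edge lengths are coordinates on
$\Y$ near $g$ and, if $a_e$ is the length of the edge with end $e$, then
\[
\eta_g=\sum_{h=1}^n\ \sum_{\substack{e\neq e'\\ \text{ends at }x_h}}
\frac{\sin(\vt_h/2-d(e,e'))}{\sin(\vt_h/2)}\,
\frac{\pa}{\pa a_e}\wedge\frac{\pa}{\pa a_{e'}} .
\]
Here the pairs $(e,e')$ are ordered and
$X\wedge Y=\frac12(X\otimes Y-Y\otimes X)$.
\end{theorem}

In \cite{Mon} the two theorems have separate proofs. The first adapts
\cite{Gol84} by means of projective structures and an expansion of the
developing map at the cone points. The second follows \cite{Gol86}: the
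lengths are written in terms of logarithms of holonomies, these are
differentiated along group cocycles, and the resulting twisted cycles are
intersected. Bonsante and Seppi \cite{BS} found another proof of
Theorem~\ref{thm:A}. It computes the differential of $\hol\circ F^{-1}$ by
means of a decomposition theorem for square-integrable Codazzi tensors on cone
surfaces. We do not know of an earlier alternative proof of
Theorem~\ref{thm:B}.

None of these steps is needed here. The Hamiltonian vector of a covector is
determined by the values of the covector on deformations that are trivial near
$x$. Such a deformation is a compactly supported closed $1$-form $u$ with
values in a flat $\R^{2,1}$-bundle, and it changes the metric by
\[
\dot g(X,X)=2\pair{u(X),JX}.
\]
From this identity one reads off a closed form dual to a quadratic
differential, and a closed form dual to the length of an edge. Poincar\'e
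duality forces these forms to be exact near $x$, and each theorem becomes an
integration by parts. For quadratic differentials the boundary terms tend to
zero (Section~\ref{sec:quadratic}). For edges only the boundary terms remain,
and they are the quotients of sines above (Section~\ref{sec:edges}).

Several ingredients come from earlier work. The description of a geometric
structure as a flat bundle with a section is classical, see \cite{Gol88}.
The closed form attached to a quadratic differential is that of \cite{BS}, a
real version of the one in \cite{Gol84} and \cite{Mon}. The form attached to an
edge is an infinitesimal twist. For closed geodesics, the duality between
twists and lengths is due to Wolpert \cite{Wol}, and twists were treated in de
Rham cohomology by Fillastre--Seppi \cite{FS} and Ablondi \cite{Abl}.
Finally, compactly supported representatives, the inversion of one minus a
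peripheral rotation, and the trigonometric identity that ends our computation
all appear in \cite{Mon}.

\section{Cone metrics and flat bundles}\label{sec:holonomy}

This section fixes notation and recalls the standard facts that give a meaning
to the statements.

Write $\R^{2,1}=\C\oplus\R$, with vectors $v=(v^L,v^0)$ and product
$\pair{v,w}=\re(v^L\ol{w^L})-v^0w^0$. Let $\Hyp$ be the upper sheet of
$\{\pair{v,v}=-1\}$, and define the cross product by
$\pair{a\times b,c}=\det(a,b,c)$. The rotation by $\pi/2$ of $T_p\Hyp=p^\perp$
is $JX=p\times X$. The map $v\mapsto v\times{}$ identifies $\R^{2,1}$
equivariantly with the Lie algebra of $G=\mathrm{SO}_0(2,1)\cong\PSL_2(\R)$.
The trace form of $\mathfrak{sl}_2(\R)$ becomes $\frac12\pair{\cdot,\cdot}$,
since a unit speed translation is generated by
$\mathrm{diag}(\frac12,-\frac12)$.

The holonomy of $g\in\Y(\vt)$ defines a flat $\R^{2,1}$-bundle $(E,\nabla)$ on
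$\dS$, and the developing map is a section $p$ of $E$ with $\pair{p,p}=-1$.
We identify $T\dS$ with $p^\perp\subset E$ through the isometry
$X\mapsto\nabla_Xp$. If $\nabla^g$ is the Levi-Civita connection, then
\begin{equation}\label{eq:gauss}
\nabla_XY=\nabla^g_XY+g(X,Y)\,p .
\end{equation}

On a punctured disc $\dot D_h$ around $x_h$ there are oriented polar
coordinates $(r,\sigma)$, with $\sigma\in\R/\vt_h\Z$, in which
$g=dr^2+\sinh^2(r)\,d\sigma^2$. Lifting $\sigma$ to $\R$, we can take
$p=(e^{i\sigma}\sinh r,\cosh r)$. A section of $E$ over $\dot D_h$ is then a
pair of functions $s=(s^L,s^0)$ with
\begin{equation}\label{eq:equiv}
s^L(r,\sigma+\vt_h)=e^{i\vt_h}s^L(r,\sigma),\qquad
s^0(r,\sigma+\vt_h)=s^0(r,\sigma).
\end{equation}

We write $H^k$ and $H^k_c$ for the de Rham cohomology of $\dS$ with values in
$E$, with arbitrary and with compact supports, and $Z_c$ for the space of
closed compactly supported $E$-valued $1$-forms. By Poincar\'e duality,
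$\int\pair{\cdot\wedge\cdot}$ is a perfect pairing between $H^k_c$ and
$H^{2-k}$.

The holonomy group fixes no point $o\in\Hyp$. Otherwise $o$ would be the centre
of every peripheral rotation, and the distance from $o$ to $p$ would be a
function on $\dS$ tending to $0$ at $x$. It would have a maximum, although the
developing map is open. As the group contains a nontrivial rotation, it follows
that it fixes no point at infinity, that its centralizer is trivial and that
$H^0=0$. Since $\pi_1(\dS)$ is free, $\Rep=\mathrm{Hom}(\pi_1(\dS),G)/G$ is thus
a manifold of dimension $N=-3\chi(\dS)$ near $\hol(g)$. Its tangent space is
$H^1$: a path of flat $G$-connections on $E$ with
$\frac{d}{dt}\big|_0\nabla^t=u\times{}$ has velocity $[u]$ (see \cite{Gol84}).

The Ehresmann--Thurston theorem \cite[Theorem 1.7.1]{CEG} says that hyperbolic
structures on a compact surface with boundary, up to isotopy and thickening,
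are locally parametrized by their holonomies. Apply it to the complement of
small discs around $x$. The peripheral holonomies remain nontrivial rotations,
so each nearby structure is completed in exactly one way by cones with nearby
angles. Hence $\hol:\Y\to\Rep$ is a local homeomorphism (compare \cite{Luo}).
As in \cite{Mon}, it defines the smooth structure of $\Y$, and $T_g\Y=H^1$.

Because $e^{i\vt_h}\neq1$, the group $H^1(\dot D_h;E)$ is a line. It is detected
by the period of $u^0$, which is the variation of $\vt_h$. The exact sequence
\[
H^1_c\longrightarrow H^1\longrightarrow\bigoplus_hH^1(\dot D_h;E)
\longrightarrow H^2_c\cong(H^0)^*=0
\]
shows that $\Y(\vt)$ is a submanifold of dimension $N-n=\dim_\R\Teich(S,x)$,
with
\[
T_g\Y(\vt)=\{[u]\in H^1\,|\,u\in Z_c\}.
\]

\section{Deformations and the Poisson pairing}\label{sec:pairing}

We deform the metric by moving the connection and keeping the section $p$
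fixed.

\begin{lemma}\label{lemma:variation}
For every $u\in Z_c$ there is a smooth path of hyperbolic metrics $g_t$, equal
to $g_0=g$ near $x$, whose velocity in $\Y(\vt)$ is $[u]$ and whose derivative
at $t=0$ is
\begin{equation}\label{eq:variation}
\dot g(X,X)=2\pair{u(X),JX}.
\end{equation}
\end{lemma}

\begin{proof}
Take a path in $\Y(\vt)$ with velocity $[u]$, lift its holonomy to a smooth path
of representations, and let $E_t$ be their flat bundles. The angles are
constant, so $E_t$ and $E$ are isomorphic as flat bundles over each $\dot D_h$,
smoothly in $t$. After shrinking the discs, these isomorphisms extend to
isometries $E_t\cong E$ over $\dS$: patch connections in the $t$-direction by a
partition of unity and use parallel transport. We get flat $G$-connections
$\nabla^t$ on $E$, equal to $\nabla^0=\nabla$ near $x$. Their derivative at $0$
is $(u+\nabla f)\times{}$ for some section $f$, which must be parallel near
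$x$. Conjugating $\nabla^t$ by $\exp(tf\times{})$ changes nothing near $x$ and
makes the derivative equal to $u\times{}$.

Put $g_t(X,X)=\pair{\nabla^t_Xp,\nabla^t_Xp}$. This equals $g$ outside a compact
set, so it is a metric for small $t$. In a $\nabla^t$-parallel frame, $p$ is a
local isometry from $g_t$ to $\Hyp$. Thus $g_t$ is hyperbolic and has the
holonomy of $\nabla^t$, so it represents the chosen path. Finally,
\[
\dot g(X,X)=2\pair{u(X)\times p,X}=2\pair{u(X),p\times X}.\qedhere
\]
\end{proof}

We now recall the definition of $\eta$. For each $\kappa\in T^*_g\Y=(H^1)^*$,
Poincar\'e duality and the trace form provide a $v_\kappa\in Z_c$, unique in
$H^1_c$, such that $\kappa(c)=\frac12\int\pair{v_\kappa\wedge c}$ for all
$c\in H^1$. Then
\[
\eta(\kappa,\kappa'):=\kappa'([v_\kappa])
=\frac12\int_{\dS}\pair{v_{\kappa'}\wedge v_\kappa}.
\]
This is skew-symmetric, and $[v_\kappa]$ is tangent to $\Y(\vt)$. So it depends
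only on the restrictions of $\kappa,\kappa'$ to $T_g\Y(\vt)$, and defines the
bivector $\eta|_\vt$ on $\Y(\vt)$.

\begin{definition}
A smooth closed $E$-valued $1$-form $w$ on $\dS$ {\bf represents} the covector
$\kappa$ if $\kappa([u])=\int\pair{w\wedge u}$ for all $u\in Z_c$. No condition
is imposed on $w$ near $x$.
\end{definition}

\begin{lemma}\label{lemma:bracket}
If $w$ represents $\kappa$, then there is a section $s$ of $E$ such that
$w-\nabla s\in Z_c$ and, for every covector $\kappa'$,
\begin{equation}\label{eq:bracket}
\eta(\kappa,\kappa')=2\,\kappa'([w-\nabla s]).
\end{equation}
Near $x_h$ we have, integrating along the circle of radius $r$,
\begin{equation}\label{eq:primitive}
s^L(r,\sigma)=\frac{1}{e^{i\vt_h}-1}\int_\sigma^{\sigma+\vt_h}w^L .
\end{equation}
\end{lemma}

\begin{proof}
The closed form $w-\frac12v_\kappa$ pairs to zero with $H^1_c$, so it equals
$\nabla s$ for some $s$. This gives \eqref{eq:bracket}. Near $x_h$ we have
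$ds^L=w^L$, and \eqref{eq:primitive} follows from \eqref{eq:equiv}.
\end{proof}

\section{Quadratic differentials}\label{sec:quadratic}

We use the usual description of the smooth structure of Teichm\"uller space
\cite{Hub}. A smooth family of metrics $\lambda_t|dz+\mu_t\,d\bar z|^2$, with
$\mu_0=0$ and $\mu_t$ supported in a fixed compact subset of $\dS$, gives a
smooth map to $\Teich(S,x)$. The quadratic differential $\varphi$, seen as a
real covector, takes the value $2\re\int\varphi\dot\mu\,d^2z$ on its velocity.

The construction of $g_t$ in Lemma~\ref{lemma:variation} works equally well with
$t$ ranging over a small ball in $\Y(\vt)$. So $F$ is smooth, and we view
$\varphi$ as a covector on $\Y(\vt)$ by pull-back.

\begin{theorem}\label{thm:quadratic}
Let $g\in\Y(\vt)$ with $\vt\in\Lambda$. If the integral \eqref{eq:WP} converges
absolutely, then $\eta|_\vt(\varphi,\psi)=-8\,\eta_{WP,\vt}(\varphi,\psi)$.
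\end{theorem}

\begin{proof}
Define a $1$-form $w_\varphi$ with values in $T\dS\subset E$ by
$g(w_\varphi(X),Y)=\re\varphi(X,Y)$. In a conformal chart, identify a tangent
vector $X$ with the complex number $dz(X)$. Then
\[
g(X,Y)=\lambda\re(X\ol Y),\qquad \nabla^g=d+\pa\log\lambda,\qquad
w_\varphi=\lambda^{-1}\ol\varphi\,d\bar z .
\]
By \eqref{eq:gauss}, the tangential part of $d^\nabla w_\varphi$ is
$\lambda^{-1}\pa\ol\varphi\wedge d\bar z=0$, and its $p$-component vanishes
because $\re\varphi$ is symmetric. So $w_\varphi$ is closed.

If $u$ is any $E$-valued $1$-form, with tangential part $A\,dz+M\,d\bar z$, then
\begin{equation}\label{eq:wedge}
\pair{w_\varphi\wedge u}=\re(\varphi\,dz\wedge M\,d\bar z)
=2\re(-iM\varphi)\,d^2z .
\end{equation}
For $u\in Z_c$, formula \eqref{eq:variation} reads
$\dot g(X,X)=2\lambda\re(-iA|X|^2-iM\ol X^2)$. Comparing with
$\dot g(X,X)=\dot\lambda|X|^2+2\lambda\re(\dot\mu\ol X^2)$, we find
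$\dot\mu=-iM$. Thus \eqref{eq:wedge} says that $w_\varphi$ represents
$\varphi$.

Let $s$ be the section that Lemma~\ref{lemma:bracket} attaches to $w_\varphi$,
and let $S_r$ be the complement of the discs of radius $r$ around $x$. Since
$w_\psi$ represents $\psi$, Stokes' theorem gives, for all small $r$,
\[
\eta|_\vt(\varphi,\psi)
=2\int_{S_r}\pair{w_\psi\wedge(w_\varphi-\nabla s)}
=2\int_{S_r}\pair{w_\psi\wedge w_\varphi}+2\int_{\pa S_r}\pair{s,w_\psi}.
\]
By \eqref{eq:wedge} we have
$\pair{w_\psi\wedge w_\varphi}=-2\lambda^{-1}\im(\varphi\ol\psi)\,d^2z$, so the
first term tends to $-8\,\eta_{WP,\vt}(\varphi,\psi)$ as $r\to0$.

It remains to see that the second term tends to zero. We may assume
$\varphi,\psi\neq0$. A conformal coordinate at $x_h$ is
$z=(e^{i\sigma}\tanh(r/2))^{2\pi/\vt_h}$, and in it
$\lambda\asymp|z|^{\vt_h/\pi-2}$. Hence the norms of $w_\varphi$ and $w_\psi$
are $|\varphi|/\lambda\asymp r^a$ and $|\psi|/\lambda\asymp r^b$ for some real
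$a,b$, and the convergence of \eqref{eq:WP} means that $a+b+2>0$.
On the circle of radius $r$ we have $s^L=O(r^{a+1})$ by \eqref{eq:primitive}.
Also $s^0=c(r)+O(r^{a+1})$ with $c(r)$ constant on the circle, because
$ds^0=w_\varphi^0$. The constant contributes nothing, since $w_\psi$ is exact
near $x_h$ by Lemma~\ref{lemma:bracket}. The integral of $\pair{s,w_\psi}$ over
the circle is therefore $O(r^{a+b+2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
The integrand of \eqref{eq:WP} is $O(|z|^{-\vt_h/\pi})$ at $x_h$, which is
integrable when $\vt_h<2\pi$. So Theorem~\ref{thm:quadratic} applies to all
$\varphi,\psi$. Moreover $\eta_{WP,\vt}(i\varphi,\varphi)>0$ for
$\varphi\neq0$, so no such $\varphi$ pulls back to zero on $\Y(\vt)$. The
dimensions being equal, the bijection $F$ is a diffeomorphism, and both
bivectors are nondegenerate.
\end{proof}

\section{Edge lengths}\label{sec:edges}

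Let $\alpha_1,\dots,\alpha_N$ be the geodesic edges of a triangulation adapted
to $g\in\Y(\vt)$. By Gauss--Bonnet they form no bigon free of cone points, so
their interiors are disjoint and they cut $S$ into hyperbolic triangles. The
length $a_i$ of $\alpha_i$ is the distance between the centres of two
peripheral rotations, hence a smooth function on $\Y$ near $g$. Gluing
triangles with perturbed sides gives a smooth local right inverse of
$(a_1,\dots,a_N)$. As $\dim\Y=N$, the $a_i$ are local coordinates.

\begin{theorem}\label{thm:edges}
For $i\neq j$,
\[
\eta(da_i,da_j)=\sum_{h=1}^n\sum_{e,e'}
\frac{\sin(\vt_h/2-d(e,e'))}{\sin(\vt_h/2)},
\]
where $e$ runs over the ends of $\alpha_i$ at $x_h$ and $e'$ over the ends of
$\alpha_j$ at $x_h$.
\end{theorem}

\begin{proof}
Parametrize each $\alpha_k$ by arc length. Its left unit normal
$\nu_k=p\times\alpha_k'$ is $\nabla$-parallel, since by \eqref{eq:gauss} its
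derivative is $\alpha_k'\times\alpha_k'+p\times p=0$.

Let $u\in Z_c$ and let $g_t$ be as in Lemma~\ref{lemma:variation}. For $g_t$,
the fixed curve $\alpha_k$ develops to a path joining the two centres that
define $a_k$. So its length is at least $a_k(g_t)$, with equality at $t=0$, and
the two quantities have the same derivative there. By \eqref{eq:variation},
\begin{equation}\label{eq:length}
da_k([u])=\frac12\int\dot g(\alpha_k',\alpha_k')
=\int_{\alpha_k}\pair{u,\nu_k}.
\end{equation}

Take a thin strip $U\subset\dS$ around the interior of $\alpha_i$, which misses
the other edges and is a narrow sector near each end. Extend $\nu_i$ to a
parallel section over $U$. Let $\beta$ be a smooth function on $U$, equal to $0$
near the left side and to $1$ near the right side, and put
\[
w=\nu_i\,d\beta,
\]
extended by zero to $\dS$. This form is closed. Since $\pair{\nu_i,u}$ is closed
on $U$ and vanishes near $x$, Stokes' theorem gives
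$\int\pair{w\wedge u}=\int_{\alpha_i}\pair{\nu_i,u}$. So $w$ represents $da_i$.
Reversing $\alpha_i$ replaces $(\nu_i,\beta)$ by $(-\nu_i,1-\beta)$ and does not
change $w$.

Let $s$ be given by Lemma~\ref{lemma:bracket}. Along $\alpha_j$ the form $w$
vanishes and $\nu_j$ is parallel, so \eqref{eq:bracket} and \eqref{eq:length}
yield
\begin{equation}\label{eq:ends}
\eta(da_i,da_j)=-2\int_{\alpha_j}d\pair{s,\nu_j}
=\sum_{e'}2\pair{s,\nu_{e'}}\big|_{e'} .
\end{equation}
Here $e'$ runs over the two ends of $\alpha_j$, and $\nu_{e'}=\pm\nu_j$ is the
left normal of $e'$ oriented away from its vertex.

Fix $e'$, say at $x_h$, and choose polar coordinates in which it is the ray
$\sigma=0$. Then $\nu_{e'}=(\sqrt{-1},0)$. An end $e$ of $\alpha_i$ at $x_h$ is
the ray $\sigma=\delta_e$, where $\delta_e=d(e,e')$. Orient it away from $x_h$.
Its left normal is $(\sqrt{-1}\exp(\delta_e\sqrt{-1}),0)$, and $\beta$ falls
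from $1$ to $0$ as $\sigma$ increases across its sector. So
\eqref{eq:primitive} becomes
\[
s^L(r,0)=\sum_e\frac{\sqrt{-1}\exp(\delta_e\sqrt{-1})}{1-\exp(\vt_h\sqrt{-1})},
\]
and the contribution of $e'$ to \eqref{eq:ends} is
\[
\sum_e2\re\frac{\exp(\delta_e\sqrt{-1})}{1-\exp(\vt_h\sqrt{-1})}
=\sum_e\frac{\sin(\vt_h/2-\delta_e)}{\sin(\vt_h/2)}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Since $d(e',e)=\vt_h-d(e,e')$, the coefficients in the statement change sign
when $e$ and $e'$ are exchanged. By Theorem~\ref{thm:edges}, the two sides
therefore agree on $(da_i,da_j)$ for $i\neq j$. Both vanish for $i=j$.
\end{proof}

\appendix
\section{Normalizations}

In \cite{Mon} the Weil--Petersson pairing is the imaginary part of
$-\frac14\int g^{-1}(\varphi,\ol\psi)$, where
$g^{-1}=-2i\lambda^{-1}\pa_z\wedge\pa_{\bar z}$ is the dual K\"ahler form. We
read wedge products of vectors as $X\wedge Y=\frac12(X\otimes Y-Y\otimes X)$.
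This is the convention under which the sum over ordered pairs in
\cite[Theorem 9.1]{Mon} matches the brackets computed in its proof. It gives
\[
g^{-1}(\varphi,\ol\psi)=-i\lambda^{-1}\varphi\ol\psi\,dz\wedge d\bar z
=-2\lambda^{-1}\varphi\ol\psi\,d^2z,
\]
whence \eqref{eq:WP}. In Section~\ref{sec:quadratic}, the $(1,0)$-covector
$\mu\mapsto\int\varphi\mu\,d^2z$ is made real by adding its conjugate. Other
customary choices change the constant in Theorem~\ref{thm:A} by a universal
factor.

That constant is printed as $-\frac18$ in \cite[Theorem 5.2]{Mon} and as
$\frac18$ in \cite[Theorem 1.2]{Mon}. The two values correspond to the two sign
conventions $\kappa'([v_\kappa])$ and $\kappa([v_{\kappa'}])$ for
$\eta(\kappa,\kappa')$. We have used the first, for which the formulas of
Theorems~\ref{thm:A} and~\ref{thm:B} hold together. With the second, both
change sign.

\end{document}
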